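\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand\Fhc{\operatorname{F-hc}}
\newcommand\Area{\operatorname{Area}}
\newcommand\RArea{{}^R\!\operatorname{Area}}
\newcommand\Rint{\sideset{^R}{_M}\int}
\DeclareMathOperator*{\FP}{FP}
\newcommand\pa{\partial}
\newcommand\eps{\varepsilon}
\newcommand\bbH{\mathbb{H}}
\newcommand\bbR{\mathbb{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[Time changes and the determinant of the Laplacian]{Time changes and the determinant of the Laplacian on non-compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin, Aldana and Rochon proved that, on a surface with funnel and cusp ends, the hyperbolic metric maximizes the renormalized determinant of the Laplacian among suitably normalized conformal metrics. They used the Ricci flow and two microlocal heat calculi. We give a short proof that uses neither. A conformal change acts on the heat kernel as a local change of time, up to an error which is integrable and whose integral vanishes by antisymmetry. This gives the Polyakov formula, and the theorem then follows from $e^\omega\ge1+\omega$.
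\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be the interior of a compact connected surface $\overline M$ with boundary circles $Y_1,\dots,Y_N$, $N\ge1$. Fix collar coordinates $(x_i,\theta_i)\in[0,\epsilon)\times\bbR/\mathbb Z$ at each $Y_i$, and a smooth positive function $x$ on $M$ that equals $x_i$ near $Y_i$.

\begin{definition}
A metric on $M$ is a {\bf funnel-cusp metric}, or {\bf $\Fhc$ metric}, if near each $Y_i$ it has one of the forms
\[
 e^{\varphi}\,\frac{dx^2+d\theta^2}{x^2}\quad\text{(a funnel)},\qquad
 e^{\varphi}\Big(\frac{dx^2}{x^2}+x^2d\theta^2\Big)\quad\text{(a cusp)},
\]
with $\varphi$ smooth up to $Y_i$ and constant on $Y_i$. Its ends are {\bf totally geodesic} if $\varphi-\varphi|_{Y_i}=\cO(x^2)$ for every $i$.
\end{definition}

On a closed surface, Osgood, Phillips and Sarnak \cite{OPS} showed that constant curvature maximizes the determinant of the Laplacian when the area and the conformal class are fixed. Albin, Aldana and Rochon \cite{AAR} defined a determinant for $\Fhc$ metrics by means of Melrose's renormalized trace \cite{Melrose}. Their main result \cite[Theorem 4.1]{AAR} concerns metrics $g=e^\omega h$ conformal to a hyperbolic metric $h$, with totally geodesic ends, renormalized area $-2\pi\chi(M)$, and scalar curvature tending to $-2$ in the funnels. It says that $\det\Delta_g\le\det\Delta_h$.

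Their proof has two parts. One is a Polyakov formula, obtained from the heat calculi of Vaillant \cite{Vaillant} and Albin \cite{Albin}. The other is an analysis of the Ricci flow, building on Ji, Mazzeo and \v Se\v sum \cite{JMS}, which covers long-time existence, convergence and regularity at the boundary. In this paper we prove directly that
\begin{equation}\label{deficit}
 \log\frac{\det\Delta_h}{\det\Delta_g}
 =\frac1{48\pi}\int_M|\nabla\omega|_h^2\,dA_h
 +\frac1{12\pi}\int_M(e^\omega-1-\omega)\,dA_h .
\end{equation}
Both integrands are nonnegative. The precise statement is Theorem~\ref{thm:main}, whose hypotheses are somewhat weaker than those of \cite{AAR}.

The passage from a Polyakov formula \cite{Polyakov} to \eqref{deficit} is the convexity argument of \cite{OPS}, and concavity is also used in \cite{AAR} to show that the maximizer is unique. The difficulty lies in the Polyakov formula itself. For relative determinants, Borthwick, Judge and Perry \cite{BJP} proved it when all ends are funnels, using the Mazzeo--Melrose description of the resolvent. Aldana \cite{Aldana} proved it when all ends are cusps and $\omega$ vanishes there to high order, and she studied the extremal problem as in \cite{OPS}. Her tools include Duhamel's principle, Gaussian bounds and universal covers, and are the closest to ours. See also Finski \cite{Finski} for metrics that are exactly hyperbolic in the cusps. In our situation $\omega$ may tend to a different nonzero constant in each cusp, and then the relative heat trace diverges.

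Our starting point is that a constant conformal factor merely rescales time. If $u_\tau(t,\cdot)\,dA_h$ is the heat kernel of $e^{\tau\omega}h$ on the diagonal, we therefore write
\begin{equation}\label{transport}
 (\pa_\tau+\omega\,t\pa_t)\,u_\tau=\cE_\tau .
\end{equation}
The error $\cE_\tau$ involves only the differences $\omega(p)-\omega(q)$. For this reason it is integrable even when $u_\tau$ is not, and its integral is zero. A single estimate on the universal cover (Lemma~\ref{lem:time}) proves this and also identifies the divergent part of $u_\tau$ in the cusps. We need no trace norm estimates and no parametrix at infinity, and we use no result from \cite{AAR}. That conformal changes are time changes is familiar from Brownian motion; for its use in the Polyakov formula on compact surfaces, see Park, Pfeffer and Sheffield \cite{PPS}.

Section~\ref{sec:ren} fixes the definitions and Section~\ref{sec:heat} establishes \eqref{transport}. We integrate it in Section~\ref{sec:polyakov} and deduce \eqref{deficit} in Section~\ref{sec:max}. The convergence of the Ricci flow is a separate theorem of \cite{AAR}, which we do not reprove.

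\section{Renormalization and conformal factors}\label{sec:ren}

\subsection{The renormalized determinant}
Laplacians are nonnegative. We write $\FP$ for the Hadamard finite part, that is, the constant term of an expansion in powers and logarithms, and set
\[
 \Rint f\,dA_g=\FP_{\eps=0}\int_{x\ge\eps}f\,dA_g,\qquad \RArea(g)=\Rint dA_g .
\]
If $K_g$ is the heat kernel of $g$, the {\bf renormalized heat trace} and the {\bf determinant} are
\[
 \Theta_g(t)=\Rint K_g(t,p,p)\,dA_g,\qquad
 \log\det\Delta_g=-\FP_{t_0=0}\ \FP_{t_1=\infty}\int_{t_0}^{t_1}\Theta_g(t)\,\frac{dt}t .
\]
This is the determinant of \cite[\S2.1]{AAR}; for its zeta function form see Remark~\ref{rem:zeta}. We only deal with $\Theta_g-\Theta_h$, and the existence of the finite parts for this difference will come out of the proof.

\subsection{The conformal factor}\label{sec:factor}
Throughout, $h$ is a $\Fhc$ metric of scalar curvature $-2$, with $\varphi\equiv0$ in the cusps. The metric $g=e^\omega h$ is a $\Fhc$ metric in the same coordinates, with totally geodesic ends and with scalar curvature tending to $-2$ in the funnels. The symbols $\Delta$, $\nabla$, $dA$ and the distance $d$ refer to $h$. We put $g_\tau=e^{\tau\omega}h$ for $0\le\tau\le1$. Its Laplacian and scalar curvature are
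\[
 \Delta_\tau=e^{-\tau\omega}\Delta,\qquad R_\tau=e^{-\tau\omega}(\tau\Delta\omega-2).
\]
Constants $C$ may grow from one occurrence to the next. They do not depend on $\tau$, on $t$, or on the points involved.

Fix a small $a>0$, so that $\{x<a\}$ is a disjoint union of collars. Denote the cusp collars by $Z_i$, and let $\xi$ be equal to $x$ on the $Z_i$ and to $1$ elsewhere. We have $dA=dx\,d\theta$ in a cusp, while $dA$ is comparable to $x^{-2}dx\,d\theta$ in a funnel. For constants $\mu_i$ and $f\in L^1(M)$,
\begin{equation}\label{class}
 \Rint\Big(\sum_i\frac{\mu_i}x\one_{Z_i}+f\Big)dA=\sum_i\mu_i\log a+\int_Mf\,dA .
\end{equation}

A funnel has scalar curvature $-e^{-\varphi}\big(2+x^2(\varphi_{xx}+\varphi_{\theta\theta})\big)$. Hence $\varphi=\cO(x^2)$ in the funnels, both for $h$ and for $g$. So near $Y_i$ we have $\omega=c_i+x^2\psi$, where $\psi$ is smooth up to the boundary and $c_i$ is a constant that vanishes for a funnel. It follows that
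\begin{equation}\label{omega}
 \omega-c_i=\cO(x^2),\qquad|\nabla\omega|=\cO(x),\qquad\Delta\omega=\cO(1).
\end{equation}
In particular $\omega$, $e^\omega-1$ and $|\nabla\omega|^2$ are integrable. Also $\int\omega\Delta\omega\,dA=\int|\nabla\omega|^2dA$, because the boundary term at $x=\eps$ is $\cO(\eps^2)$.

Write $(M,h)=\Gamma\backslash\bbH$ and lift all functions and metrics to $\bbH$. For $p,q\in\bbH$ at distance $\ell$,
\begin{equation}\label{osc}
 |\omega(p)-\omega(q)|\le C\,x(q)^{7/4}\,\ell^{1/4}e^{C\ell}.
\end{equation}
Indeed, $|\nabla\log x|$ is bounded, so $x\le x(q)e^{C\ell}$ on the segment from $p$ to $q$. The gradient bound in \eqref{omega} then bounds the left side by $Cx(q)\ell e^{C\ell}$. It is also at most $Cx(q)^2e^{C\ell}$: this follows from \eqref{omega} if the segment lies over one collar, and otherwise $x(q)e^{C\ell}\ge a$. Now take the geometric mean of the two bounds with weights $\frac14$ and $\frac34$.

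\section{The heat kernel under a conformal change}\label{sec:heat}

\subsection{Classical estimates}
Let $k_\tau(t,p,q)$ be the kernel of $e^{-t\Delta_\tau}$ on $\bbH$ with respect to the \emph{fixed} measure $dA$. Thus $e^{-\tau\omega(q)}k_\tau(t,p,q)$ is the usual symmetric heat kernel of $g_\tau$. A dot denotes a time derivative. We use $G$ for any function of the form
\[
 G(t,\ell)=Ct^{-1}\exp\Big(Ct-\frac{\ell^2}{Ct}\Big),
\]
with the above convention on $C$. For fixed $b\ge0$ and for $0<s<t$,
\begin{gather}
 \ell^be^{C\ell}G(t,\ell)\le t^{b/2}G(t,\ell),\label{G1}\\
 \int_\bbH G(t-s,d(p,r))\,G(s,d(r,q))\,dA(r)\le G(t,d(p,q)).\label{G2}
\end{gather}
For \eqref{G1}, complete the square. For \eqref{G2}, apply $\frac{d(p,q)^2}t\le\frac{d(p,r)^2}{t-s}+\frac{d(r,q)^2}s$ to half of the exponent, write $\frac1{s(t-s)}=\frac1t(\frac1s+\frac1{t-s})$, and use $\int_0^\infty G(s,\ell)\sinh\ell\,d\ell\le Ce^{Cs}$.

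We rely on four standard facts.

\smallskip
(A) \emph{For all $t>0$ we have $k_\tau+t|\dot k_\tau|\le G(t,d(p,q))$.}

The Nash inequality $\|f\|_2^2\le C\|\nabla f\|_2\|f\|_1$ is equivalent to a bound $C/t$ for the heat kernel \cite[\S2.4]{Davies}. It holds on $\bbH$, and hence for $g_\tau$ since $\omega$ is bounded. On any complete manifold, the bound $C/t$ implies the bound $Ct^{-1-j}e^{-\operatorname{dist}^2/Ct}$ for the $j$-th time derivative of the heat kernel, $j=0,1$ \cite{Grig1,Grig2}.

\smallskip
(B) \emph{The function $k_\tau(t,p,p)-e^{\tau\omega(p)}/4\pi t$ is uniformly bounded for $t\le1$, and tends to $(\tau\Delta\omega(p)-2)/24\pi$ as $t\to0$.}

The limit is $e^{\tau\omega}$ times the heat coefficient $R_\tau/24\pi$ \cite{MS}. For the bound, note that $(\bbH,g_\tau)$ has bounded curvature and unit balls of area bounded below, so its injectivity radius is bounded below \cite{CGT}. Its heat kernel at $(p,p)$ is at least that of a plane of smaller constant curvature \cite{CY}. The Dirichlet kernel of a small disk of fixed radius about $p$ is, at $(p,p)$, at most the heat kernel of a sphere of larger curvature \cite{DGM}. The Dirichlet kernel and the full kernel differ by $\cO(1)$, by (A) and the maximum principle.

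\smallskip
(C) \emph{The hyperbolic heat kernel $k_0=H(t,d(p,q))$ decreases with the distance, and $H(t,\ell)=(4\pi t)^{-1}e^{-\ell^2/4t}+\cO(1)$ for $t,\ell\le1$. With $\rho(v)=2\operatorname{arsinh}(|v|/2)$,}
\[
 \int_\bbR H(t,\rho(v))\,dv=m(t):=\frac{e^{-t/4}}{\sqrt{4\pi t}} .
\]

See \cite{Chavel} for the first two statements. The integral is taken along a horocycle, and equals the heat kernel of $-y^2\pa_y^2$ at $y=y'=1$.

\smallskip
(D) \emph{There is $\lambda>0$ such that no $\Delta_\tau$ on $M$ has spectrum in $(0,\lambda)$.}

Each end of $(M,h)$ is bi-Lipschitz to an end of $(dy^2+d\theta^2)/y^2$, where Hardy's inequality gives $\int|\nabla f|^2\ge\frac14\int f^2$ for $f$ of compact support. The essential spectrum depends only on the ends \cite{DL}, so it omits $0$. This proves (D) for $\tau=0$. The Dirichlet integral does not depend on $\tau$ and the $L^2$ norms are uniformly equivalent, so the min-max principle gives the general case.

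\subsection{The change of time}
The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:time}
We have $(\pa_\tau+\omega(q)\,t\pa_t)\,k_\tau(t,p,q)=E_\tau(t,p,q)$, where
\[
 E_\tau(t,p,q)=\int_0^t\!\!\int_\bbH k_\tau(t-s,p,r)\,\big(\omega(q)-\omega(r)\big)\,\dot k_\tau(s,r,q)\,dA(r)\,ds .
\]
The integral of the absolute value of this integrand is at most $x(q)^{7/4}G(t,d(p,q))$.
\end{lemma}

\begin{proof}
By \eqref{osc}, (A) and \eqref{G1},
\[
 |\omega(q)-\omega(r)|\,|\dot k_\tau(s,r,q)|\le x(q)^{7/4}s^{-7/8}G(s,d(r,q)).
\]
Since $s^{-7/8}$ is integrable at $0$, the bound follows from \eqref{G2}.

The operators $\Delta_\tau$ have a common domain in $L^2(\bbH)$. For $T_\tau(t)=e^{-t\Delta_\tau}$ and $f\in C_c^\infty(\bbH)$, Duhamel's formula reads
\[
 T_\sigma(t)f-T_\tau(t)f=\int_0^tT_\sigma(t-s)\,(1-e^{(\tau-\sigma)\omega})\,T_\tau(s)\Delta_\tau f\,ds .
\]
So $T_\tau$ is strongly continuous in $\tau$, and $\pa_\tau T_\tau(t)f=-\int_0^tT_\tau(t-s)\,\omega\,\dot T_\tau(s)f\,ds$. The semigroup law gives $t\dot T_\tau(t)\,\omega f=\int_0^tT_\tau(t-s)\dot T_\tau(s)\,\omega f\,ds$. Adding the two proves the identity in the sense of distributions. By (A) and interior parabolic estimates, $k_\tau$ and $\dot k_\tau$ are continuous in $(\tau,t,p,q)$. So is $E_\tau$, by dominated convergence, and the identity therefore holds pointwise.
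\end{proof}

\subsection{Summing over the group}
The preimage of the cusps in $\bbH$ is a disjoint union of horoballs. If $p$ lies in one of them, let $\Gamma_p$ be its stabilizer. In the coordinates $(\theta,y=1/x)$ this group consists of the translations $\theta\mapsto\theta+n$, which move $p$ a distance $\rho(nx)$. For all other $p$ let $\Gamma_p=\{1\}$.

\begin{lemma}\label{lem:sum}
Fix $b\ge1$. For all $t>0$, $p\in\bbH$ and $x>0$,
\begin{gather}
 \sum_{\gamma\notin\Gamma_p}G(t,d(\gamma p,p))\le Ct^{1/4}e^{Ct},\label{S1}\\
 \sum_{n\ne0}G(t,\rho(nx))\le Ct^{b/2-1}e^{Ct}x^{-b}.\label{S2}
\end{gather}
In particular, $\sum_{\gamma\in\Gamma}G(t,d(\gamma p,p))\le Ct^{-1}e^{Ct}/\xi(p)$.
\end{lemma}

\begin{proof}
Outside the cusps the injectivity radius of $M$ is bounded below. There the orbit of $p$ is uniformly separated, so it has at most $Ce^\ell$ points within distance $\ell$ of $p$. For $\ell$ bounded below, \eqref{G1} gives $G(t,\ell)\le Ct^{1/4}e^{Ct}e^{-2\ell}$, and \eqref{S1} follows.

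If $p$ lies in a horoball, let $p'$ be the nearest point of its boundary. An element $\gamma\notin\Gamma_p$ moves $p$ out of the horoball, so $d(p,p')\le d(\gamma p,p)$. Hence $d(\gamma p',p')\le3d(\gamma p,p)$, and \eqref{S1} at $p$ follows from \eqref{S1} at $p'$.

A positive decreasing function $F$ satisfies $x^b\sum_{n\ge1}F(nx)\le\int_0^\infty F(v)\,d(v^b)$. Substituting $v=2\sinh(\ell/2)$ and using \eqref{G1} gives \eqref{S2}. For the last assertion take $b=1$.
\end{proof}

The kernel of $e^{-t\Delta_\tau}$ on $M$ with respect to $dA$ is $\kappa_\tau(t,p,q)=\sum_\gamma k_\tau(t,\gamma p,q)$. Set
\[
 u_\tau(t,p)=\kappa_\tau(t,p,p),\qquad P(t,x)=\sum_{n\ne0}H(t,\rho(nx)).
\]
Then $\Theta_{g_\tau}(t)$ is the renormalized integral of $u_\tau(t,\cdot)\,dA$.

\begin{lemma}\label{lem:diag}
The function $\cE_\tau=(\pa_\tau+\omega\,t\pa_t)u_\tau$ satisfies
\begin{equation}\label{bounds}
 u_\tau+t|\dot u_\tau|+x^{-7/4}|\cE_\tau|\le\frac{Ce^{Ct}}{t\,\xi},
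 \qquad\int_M\cE_\tau\,dA=0 .
\end{equation}
Moreover, for all $t>0$,
\begin{equation}\label{split}
 u_\tau(t,p)=k_\tau(t,p,p)+\sum_i\one_{Z_i}P(te^{-\tau c_i},x)+\cO\big(t^{1/4}e^{Ct}\xi^{-3/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
By (A) and the two preceding lemmas we may differentiate the series term by term. This gives $\cE_\tau(t,p)=\sum_\gamma E_\tau(t,\gamma p,p)$ and the inequality in \eqref{bounds}. Since $x^{7/4}/\xi$ is integrable on $M$, folding the integral over $\bbH$ yields the absolutely convergent expression
\[
 \int_M\cE_\tau\,dA=\int_0^t\!\!\iint_{M\times M}\big(\omega(p)-\omega(r)\big)\,\kappa_\tau(t-s,p,r)\,\dot\kappa_\tau(s,r,p)\,dA(r)\,dA(p)\,ds .
\]
The product of the two kernels is symmetric in $(p,r)$. The integrand is therefore antisymmetric, and the integral vanishes.

Now let $p$ lie over $Z_i$, and put $t_\sigma=te^{(\sigma-\tau)c_i}$. By Lemma~\ref{lem:time}, (A) and \eqref{omega},
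\[
 \frac d{d\sigma}\,k_\sigma(t_\sigma,\gamma p,p)=E_\sigma+(c_i-\omega(p))\,t_\sigma\dot k_\sigma
 =\cO\big(x^{7/4}G(t,d(\gamma p,p))\big).
\]
Integrating over $0\le\sigma\le\tau$ gives the same bound for $k_\tau(t,\gamma p,p)-k_0(te^{-\tau c_i},\gamma p,p)$. Sum it over $\Gamma_p\setminus\{1\}$, using \eqref{S2} with $b=\frac52$. Together with \eqref{S1}, which also covers the points outside the cusps, this proves \eqref{split}.
\end{proof}

It remains to describe $P$. The following is the usual computation of the parabolic term in Selberg's trace formula; compare \cite[Chapter 10]{Iwaniec}.

\begin{lemma}\label{lem:P}
We have $P(t,x)=m(t)/x+\cO(1/t)$ for all $t,x>0$. There are constants $\alpha,\beta$ such that, as $t\to0$,
\[
 \FP_{\eps=0}\int_\eps^aP(t,x)\,dx=t^{-1/2}(\alpha\log t+\beta)+o(1).
\]
\end{lemma}

\begin{proof}
The function $f_t(v)=H(t,\rho(v))$ decreases for $v\ge0$, and $f_t(0)\le C/t$. Comparing the sum $P$ with the integral in (C) gives the first claim.

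By \eqref{S2} with $b=\frac52$, we may replace $a$ by $\infty$ at a cost $\cO(t^{1/4})$. With $\gamma_0$ denoting Euler's constant,
\[
 \FP_{\eps=0}\int_\eps^\infty P\,dx
 =\FP_{\eps=0}\ 2\int_0^\infty f_t(v)\sum_{1\le n\le v/\eps}\frac1n\,dv
 =2\int_0^\infty f_t(v)(\log v+\gamma_0)\,dv .
\]
Since $\rho(v)^2=v^2+\cO(v^4)$, (C) gives $f_t(v)=(4\pi t)^{-1}e^{-v^2/4t}+\cO(1)$ for $v\le t^{1/3}$. The range $v\ge t^{1/3}$ contributes $o(1)$, both for this Gaussian and, by (A), for $f_t$. So we may replace $f_t$ by the Gaussian with an error $o(1)$. Rescaling $v$ by $\sqrt t$ finishes the proof.
\end{proof}

\section{The Polyakov formula}\label{sec:polyakov}

\begin{theorem}\label{thm:polyakov}
For $h$ and $g=e^\omega h$ as in \S\ref{sec:factor},
\[
 \log\det\Delta_g-\log\det\Delta_h=W_\infty-W_0,\qquad
 W_0=\frac1{48\pi}\int_M\big(|\nabla\omega|^2-4\omega\big)\,dA,
\]
where $W_\infty=\log(\Area(g)/\Area(h))$ if the area is finite and $W_\infty=0$ otherwise.
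\end{theorem}

\begin{proof}
Let
\[
 W(t)=\int_0^1\Big(\Rint\omega\,u_\tau(t,\cdot)\,dA\Big)d\tau .
\]
Integrating \eqref{transport} with respect to $d\tau\,dt/t$ gives, at each point of $M$,
\[
 \int_{t_0}^{t_1}(u_1-u_0)\frac{dt}t
 =\int_0^1\omega\,\big(u_\tau(t_0)-u_\tau(t_1)\big)d\tau+\int_{t_0}^{t_1}\!\!\int_0^1\cE_\tau\,d\tau\frac{dt}t .
\]
Uniformly for $t\in[t_0,t_1]$, both $u_1-u_0$ and $\omega u_\tau$ are $\cO(x^{7/4})$ outside the cusps, by \eqref{transport} and \eqref{bounds}. On $Z_i$ we have $u_\tau=m(te^{-\tau c_i})/x+\cO(x^{-3/4})$, by \eqref{split} and Lemma~\ref{lem:P}. Both functions thus have the form in \eqref{class}, with $f$ dominated by a fixed integrable function. By Fubini's theorem, their renormalized integrals commute with the integrals in $t$ and $\tau$. As $\cE_\tau$ has integral zero, we obtain
\begin{equation}\label{exact}
 \int_{t_0}^{t_1}(\Theta_g-\Theta_h)\frac{dt}t=W(t_0)-W(t_1).
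\end{equation}
It remains to show that $W$ has finite part $W_0$ at $t=0$ and limit $W_\infty$ at $t=\infty$.

\smallskip
\emph{Short time.} Multiply \eqref{split} by $\omega$ and integrate. The remainder contributes $\cO(t^{1/4})$. By (B) and dominated convergence, the first term contributes
\[
 \frac1{4\pi t}\int_M(e^\omega-1)\,dA+\frac1{24\pi}\int_M\omega\big(\tfrac12\Delta\omega-2\big)dA+o(1),
\]
whose constant term is $W_0$. In the second term we may replace $\omega$ by $c_i$, since $(\omega-c_i)P=\cO(t^{1/4}x^{-1/2})$ by \eqref{S2}. By Lemma~\ref{lem:P}, that term contributes $t^{-1/2}(\alpha'\log t+\beta')+o(1)$ for some constants $\alpha',\beta'$. Hence $\FP_{t=0}W=W_0$.

\smallskip
\emph{Long time.} Let $t\ge1$. The projection onto the $L^2$ null space of $\Delta_\tau$ has diagonal $\Pi_\tau=e^{\tau\omega}/\Area(g_\tau)$, read as $0$ if the area is infinite. The spectral theorem, (D) and \eqref{bounds} give
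\[
 0\le u_\tau(t,\cdot)-\Pi_\tau\le e^{-\lambda(t-1)}u_\tau(1,\cdot)\le Ce^{-\lambda t}/\xi .
\]
Decrease $\lambda$ so that also $m(te^{-\tau c_i})\le Ce^{-\lambda t}$, and put
\[
 w=u_\tau-\Pi_\tau-\sum_i\one_{Z_i}\,m(te^{-\tau c_i})/x .
\]
Then $|w|\le Ce^{-\lambda t}\xi^{-1}$. On the other hand, $|w|\le Ce^{Ct}\xi^{-3/4}$ by \eqref{split} and Lemma~\ref{lem:P}. The geometric mean of these bounds, with a sufficiently small weight $\eta>0$ on the second, gives
\[
 |w|\le Ce^{-\lambda t/2}\,\xi^{\eta/4-1}.
\]
Since $\omega\,\xi^{\eta/4-1}$ is integrable, $W(t)=\int_0^1\int_M\omega\,\Pi_\tau\,dA\,d\tau+\cO(e^{-\lambda t/2})$. The inner integral is $\pa_\tau\log\Area(g_\tau)$ if the area is finite and $0$ otherwise. Hence $W(t)\to W_\infty$.
\end{proof}

\begin{remark}\label{rem:zeta}
\normalfont
The other regularizations in \cite{AAR} lead to the same formula. The Riesz finite part $\FP_{z=0}\int x^zf\,dA$ also satisfies \eqref{class}. For the zeta functions, \eqref{exact} and the asymptotics of $W$ give, after analytic continuation,
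\[
 \zeta_g(s)-\zeta_h(s)=\frac s{\Gamma(s)}\int_0^\infty t^{s-1}\big(W(t)-W_\infty\big)dt=(W_0-W_\infty)s+o(s)
 \quad\text{as }s\downarrow0 .
\]
\end{remark}

\section{The maximum of the determinant}\label{sec:max}

\begin{theorem}\label{thm:main}
Let $h$ be a hyperbolic $\Fhc$ metric on $M$, in coordinates for which $\varphi\equiv0$ in the cusps. Consider the $\Fhc$ metrics $g=e^\omega h$ with totally geodesic ends whose scalar curvature tends to $-2$ in every funnel and which satisfy
\[
 \RArea(g)=-2\pi\chi(M).
\]
The metric $h$ is one of them, and each of them satisfies \eqref{deficit}. In particular $\det\Delta_g\le\det\Delta_h$, with equality only for $g=h$.
\end{theorem}

\begin{proof}
Apply the Gauss--Bonnet theorem to $h$ on $\{x\ge\eps\}$. A boundary circle in a cusp has total geodesic curvature $-\eps$. In a funnel, where $\varphi=\cO(x^2)$, it has total geodesic curvature $\int(\eps^{-1}-\frac12\varphi_x)\,d\theta=\eps^{-1}+\cO(\eps)$. Neither has a constant term, so $\RArea(h)=-2\pi\chi(M)$ and $h$ belongs to the class.

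For any $g$ in the class it follows that
\[
 \int_M(e^\omega-1)\,dA=\RArea(g)-\RArea(h)=0 .
\]
Thus $W_\infty=0$ in Theorem~\ref{thm:polyakov}, whether or not the area is finite, and
\[
 \log\frac{\det\Delta_h}{\det\Delta_g}=W_0
 =\frac1{48\pi}\int_M|\nabla\omega|^2dA+\frac1{12\pi}\int_M(e^\omega-1-\omega)\,dA .
\]
This is \eqref{deficit}. Finally $e^\omega-1-\omega\ge0$, with equality only where $\omega=0$.
\end{proof}

\begin{remark}
\normalfont
Theorem~\ref{thm:main} contains \cite[Theorem 4.1]{AAR}, which has three further hypotheses. Two of them serve the Ricci flow: the function $\varphi$ of $g$ has bounded covariant derivatives of every order, and it decays faster than $x^2$ in the funnels when $\chi(M)=0$. The third is that $\varphi\equiv0$ for $h$ in the funnels as well as in the cusps.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Albin} P. Albin, \emph{A renormalized index theorem for some complete asymptotically regular metrics: the Gauss--Bonnet theorem}, Adv. Math. \textbf{213} (2007), 1--52.

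\bibitem{AAR} P. Albin, C. L. Aldana, and F. Rochon, \emph{Ricci flow and the determinant of the Laplacian on non-compact surfaces}, Comm. Partial Differential Equations \textbf{38} (2013), 711--749; arXiv:0909.0807.

\bibitem{Aldana} C. L. Aldana, \emph{Asymptotics of relative heat traces and determinants on open surfaces of finite area}, Ann. Global Anal. Geom. \textbf{44} (2013), 169--216; arXiv:1001.2033.

\bibitem{BJP} D. Borthwick, C. Judge, and P. A. Perry, \emph{Determinants of Laplacians and isopolar metrics on surfaces of infinite area}, Duke Math. J. \textbf{118} (2003), 61--102.

\bibitem{Chavel} I. Chavel, \emph{Eigenvalues in Riemannian geometry}, Academic Press, 1984.

\bibitem{CGT} J. Cheeger, M. Gromov, and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

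\bibitem{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.

\bibitem{Davies} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{DGM} A. Debiard, B. Gaveau, and E. Mazet, \emph{Th\'eor\`emes de comparaison en g\'eom\'etrie riemannienne}, Publ. Res. Inst. Math. Sci. \textbf{12} (1976), 391--425.

\bibitem{DL} H. Donnelly and P. Li, \emph{Pure point spectrum and negative curvature for noncompact manifolds}, Duke Math. J. \textbf{46} (1979), 497--503.

\bibitem{Finski} S. Finski, \emph{Analytic torsion for surfaces with cusps I. Compact perturbation theorem and anomaly formula}, arXiv:1812.10442.

\bibitem{Grig1} A. Grigor'yan, \emph{Upper bounds of derivatives of the heat kernel on an arbitrary complete manifold}, J. Funct. Anal. \textbf{127} (1995), 363--389.

\bibitem{Grig2} A. Grigor'yan, \emph{Gaussian upper bounds for the heat kernel on arbitrary manifolds}, J. Differential Geom. \textbf{45} (1997), 33--52.

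\bibitem{Iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, second ed., American Mathematical Society, 2002.

\bibitem{JMS} L. Ji, R. Mazzeo, and N. \v Se\v sum, \emph{Ricci flow on surfaces with cusps}, Math. Ann. \textbf{345} (2009), 819--834.

\bibitem{MS} H. P. McKean and I. M. Singer, \emph{Curvature and the eigenvalues of the Laplacian}, J. Differential Geom. \textbf{1} (1967), 43--69.

\bibitem{Melrose} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{OPS} B. Osgood, R. Phillips, and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

\bibitem{PPS} M. Park, J. Pfeffer, and S. Sheffield, \emph{Brownian loops on non-smooth surfaces and the Polyakov--Alvarez formula}, arXiv:2302.02358.

\bibitem{Polyakov} A. M. Polyakov, \emph{Quantum geometry of bosonic strings}, Phys. Lett. B \textbf{103} (1981), 207--210.

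\bibitem{Vaillant} B. Vaillant, \emph{Index and spectral theory for manifolds with generalized fibred cusps}, Ph.D. thesis, Universit\"at Bonn, 2001.

\end{thebibliography}

\end{document}
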